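\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\fen}{fen}
\newcommand{\Vee}{\mathbf V}
\newcommand{\eL}{\mathbf L}
\newcommand{\C}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\Nul}{\mathcal N}
\newcommand{\forces}{\Vdash}
\newcommand{\res}{\mathord{\restriction}}

\title[Cohen-indestructible maximal cofinitary groups]{Cohen-indestructible maximal cofinitary groups without the continuum hypothesis}
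\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is a maximal cofinitary group which remains maximal after adding Cohen reals, except possibly when
$\max\{\mathfrak b,\cov(\Nul),\cov(\M)\}<\non(\M)\leq\mathfrak d$ and $\non(\M)<\non(\Nul)$.
In particular, such a group exists whenever $2^{\aleph_0}\leq\aleph_2$.
The proof rests on a characterization, in ZFC, of the possible sizes of these groups. The same results hold for maximal eventually different families of functions.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

{\bf (A)} A subgroup of the group $S_\infty$ of permutations of $\omega$ is \emph{cofinitary} if each of its elements other than the identity has finitely many fixed points (see \cite{cameron}). It is a \emph{maximal cofinitary group}, or \emph{mcg}, if no larger subgroup is cofinitary. Two functions on $\omega$ are \emph{eventually different} if they agree at only finitely many arguments. A \emph{med family} is a maximal family of pairwise eventually different elements of $\omega^\omega$. A mcg or a med family is \emph{Cohen-indestructible} if it is still maximal after adding a Cohen real. It then survives the addition of any number of Cohen reals.

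This paper is about when such objects exist.

\medskip

{\bf (B)} The first Cohen-indestructible mcg is due to Zhang \cite{zhang}. Fischer, Schrittesser and T\"ornquist \cite{fst} found a co-analytic one assuming $\Vee=\eL$. More recently, Fischer and Switzer \cite{fs} and Fischer, Schembecker and Schrittesser \cite{fss} studied \emph{tightness}, a combinatorial property which implies Cohen-indestructibility. The groups in this line of work are built by adjoining one sufficiently generic permutation at a time, and a hypothesis such as CH or a form of Martin's axiom supplies the next permutation. For families of functions, Raghavan \cite{raghavan-mad} showed that $\mathfrak b=\mathfrak c$ suffices.

Whether ZFC gives a Cohen-indestructible mad family of subsets of $\omega$ is a well-known problem of Stepr\=ans (see \cite[Problem~211]{guzman}). Pelayo-G\'omez \cite{pelayo} recently obtained one from $\mathfrak d=\aleph_1$. We answer the corresponding question for groups and for functions in all but one region of Cicho\'n's diagram. As usual, $\M$ and $\Nul$ denote the meager and the null ideal.

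\begin{theorem}\label{t.main}
There are a Cohen-indestructible mcg and a Cohen-indestructible med family, provided that at least one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{main.a} $\non(\M)\leq\max\{\mathfrak b,\cov(\Nul),\cov(\M)\}$;
\item\label{main.b} $\mathfrak d<\non(\M)$;
\item\label{main.c} $\non(\Nul)\leq\non(\M)$.
\end{enumerate}
\end{theorem}

We do not know whether the proviso can be dropped. It is, however, very weak.

\begin{corollary}\label{c.main}
A Cohen-indestructible mcg exists if $\mathfrak c\leq\aleph_2$, and also if $\mathfrak d=\aleph_1$. Over any ground model, one exists after a finite support iteration of non-trivial ccc forcings whose length has uncountable cofinality, and after adding uncountably many random reals with a measure algebra.
\end{corollary}

To prove Theorem \ref{t.main}, we first remove the group theory from the problem. Let $\C$ denote Cohen forcing. In the next definition, the $G_\delta$ sets are reinterpreted in the extension, while $Y$ is not.

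\begin{definition}\label{d.rigid}
A \emph{fence} for $Y\subseteq2^\omega$ is a family $\mathcal D$ of $G_\delta$ subsets of $2^\omega$, each disjoint from $Y$, such that
\[
\forces_\C\; 2^\omega=\check Y\cup\bigcup\mathcal D.
\]
We call $Y$ \emph{rigid} if it has a fence of size at most $|Y|$.
\end{definition}

\begin{theorem}[ZFC]\label{t.char}
For every cardinal $\lambda$ the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{char.1} There is a Cohen-indestructible mcg of size $\lambda$.
\item\label{char.2} There is a Cohen-indestructible med family of size $\lambda$.
\item\label{char.3} $\lambda\geq\non(\M)$ and there is a rigid set of size $\lambda$.
\end{enumerate}
Moreover, the group in \ref{char.1} can be taken to be free, and such that every permutation in the Cohen extension agrees infinitely often with one of its elements.
\end{theorem}

The group is built in one step. We let the free group over a rigid set act on a sequence of finite blocks, and alter the generators on almost disjoint sets of blocks. This scheme comes from the Borel mcg of Horowitz and Shelah \cite{hs}, as developed in \cite{schrittesser,ms}. There, each permutation is dealt with by generators that code it. Such generators are not available for permutations outside the ground model. We use instead a fence to list the ways in which a permutation can escape the group, and a non-meager set to guess its values. A non-meager family plays a related role in Raghavan's construction of a van Douwen family \cite{raghavan-vd}.

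We then give two constructions of large rigid sets. One starts from a set well-ordered by an $F_\sigma$ relation. The other refines Grzegorek's construction \cite{grzegorek} of a universally meager set of size $\non(\M)$. Sets of both kinds are classical examples of small sets of reals (see also \cite{reclaw}); the point here is to bound the \emph{number} of $G_\delta$ sets needed to witness their smallness.

\medskip

{\bf (C)} We fix notation in \S\ref{s.notation}. In \S\ref{s.group} we construct a group from a rigid set and prove Theorem \ref{t.char}. In \S\ref{s.main} we construct rigid sets and prove Theorem \ref{t.main}, in a slightly more general form (Theorem \ref{t.general}). The case which remains open is stated in \S\ref{s.questions}.

\section{Notation and Preliminaries}\label{s.notation}

{\bf (A)} Throughout the paper,
\[
\kappa=\non(\M).
\]
For a finite sequence $s$, the set of infinite sequences extending $s$ is written $[s]$. Functions are identified with their graphs, and $f=^\infty g$ means that $f\cap g$ is infinite. Perfect sets are non-empty. The free group over a set $Y$ is denoted by $\bF(Y)$; its elements are reduced words, and $|w|$ is the length of $w$. We say that $y\in Y$ is a \emph{letter of} $w$ if $y$ or $y^{-1}$ occurs in $w$.

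We identify $2^\omega\times2^\omega$ with $2^\omega$, and $\omega^\omega$ with the set of binary sequences having infinitely many $1$s. Thus $\omega^\omega$ and $S_\infty$ are $G_\delta$ subsets of $2^\omega$. We shall often use that closed sets are $G_\delta$, so that an $F_\sigma$ set is a countable union of $G_\delta$ sets.

\medskip

{\bf (B)} A subset of a Polish space is \emph{everywhere non-meager} if it is non-meager in each non-empty open set. For the first two facts below, and for cardinal invariants in general, see \cite{bj}.

\begin{fact}[Bartoszy\'nski, Miller]\label{f.ed}
If $Z\subseteq\omega^\omega$ and $|Z|<\kappa$, then some $g\in\omega^\omega$ is eventually different from every member of $Z$.
\end{fact}

\begin{fact}\label{f.nonmeager}
Every non-empty Polish space without isolated points has an everywhere non-meager subset of size $\kappa$. Non-meager sets remain non-meager after adding a Cohen real.
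\end{fact}

\begin{fact}[Brendle, Spinas and Zhang \cite{bsz}]\label{f.bsz}
Every mcg has size at least $\kappa$.
\end{fact}

{\bf (C)} We take $\C=2^{<\omega}$. Recall that $\C$ is homogeneous, and that adding two Cohen reals in succession is the same as adding one. Borel sets coded in $\Vee$ are always reinterpreted in extensions. A statement is \emph{forced} if the trivial condition forces it.

Let $\dot z$ be a $\C$-name for an element of $2^\omega$, and let $p\in\C$. The sequences $s$ such that some extension of $p$ forces $s\subseteq\dot z$ form a tree without terminal nodes. We write $P_p(\dot z)$ for the closed set of its branches.

\begin{lemma}\label{l.names}
Let $\dot z$ and $p$ be as above.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item An open set $O$ meets $P_p(\dot z)$ if and only if some extension of $p$ forces $\dot z\in O$.
\item A closed set $F$ contains $P_p(\dot z)$ if and only if $p\forces\dot z\in F$.
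\item If $\dot z\notin\Vee$ is forced, then $P_p(\dot z)$ is perfect.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement is immediate from the definition, and the second follows by taking complements. If $[s]\cap P_p(\dot z)=\{x\}$, then by the first two statements some extension of $p$ forces $\dot z=\check x$. This gives the third.
\end{proof}

\section{From a rigid set to a group}\label{s.group}

Until the end of \S\ref{ss.max}, fix a rigid set $Y$ of size $\lambda\geq\kappa$ and a fence $\mathcal D$ for $Y$ with $|\mathcal D|\leq\lambda$. Write each $D\in\mathcal D$ as the intersection of a decreasing sequence of open sets $O^D_m$.

\subsection{A free action and its traps}\label{ss.traps}

Let $K_n$ be the number of reduced words of length at most $n$ in $\bF(2^n)$, where $2^n$ is the set of binary sequences of length $n$. Choose pairwise disjoint finite groups $\Gamma_n$, and homomorphisms $\bF(2^n)\to\Gamma_n$, such that no non-empty reduced word of length at most $2n$ is sent to the identity and
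\begin{equation}\label{e.size}
|\Gamma_n|>nK_n+\sum_{k<n}|\Gamma_k|.
\end{equation}
The first requirement can be met because free groups are residually finite. For the second, take the product with a large cyclic group. Through this homomorphism, $\bF(2^n)$ acts on $\Gamma_n$ by left multiplication.

Our group will act on the countable set $\Omega=\bigcup_n\Gamma_n$ in place of $\omega$. We call the sets $\Gamma_n$ \emph{blocks}, and write $\ell(a)=n$ when $a\in\Gamma_n$. For $y\in Y$ define a permutation $e_y$ of $\Omega$ by
\[
e_y(a)=(y\res n)\cdot a\qquad(a\in\Gamma_n),
\]
and let $w\mapsto e_w$ be the induced homomorphism on $\bF(Y)$. Let $w\res n$ be the result of replacing each letter $y$ of $w$ by $y\res n$. For all large $n$, this word is reduced and has length at most $n$. So if $w$ is non-empty, $e_w$ has only finitely many fixed points.

A \emph{link of level $n$} is a pair $(a,b)\in\Omega^2$ with $n=\ell(a)\leq\ell(b)$. If $b=u\cdot a$ for a reduced word $u\in\bF(2^n)$ of length at most $n$, we call $u$ the \emph{label} of the link. By the choice of $\Gamma_n$, a link has at most one label. For $w\in\bF(Y)$ and all large $n$, every link of level $n$ in $e_w$ has label $w\res n$.

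\begin{definition}\label{d.trap}
A \emph{trap} is one of the following sequences $E=\langle E_m:m\in\omega\rangle$. In each case, $E_m$ consists of the links of level at least $m$ which satisfy the stated condition.
\begin{enumerate}[label=(\alph*)]
\item The \emph{trap at infinity}: the link has no label of length at most $m$.
\item The \emph{trap at $D$}, for $D\in\mathcal D$: the link has a label, and this label has a letter $s$ with $[s]\subseteq O^D_m$.
\item The \emph{trap at $z$}, for $z\in Y$: the link has a label, and this label has a letter $s$ with $z\res m\subseteq s$ and $s\not\subseteq z$.
\end{enumerate}
\end{definition}

There are at most $\lambda$ traps, and each is a decreasing sequence of sets.

\begin{lemma}\label{l.avoid}
For each trap $E$ and each $w\in\bF(Y)$ there is $m$ such that $E_m\cap e_w=\emptyset$.
\end{lemma}
\begin{proof}
Take $m\geq|w|$ so large that for $n\geq m$, all links of level $n$ in $e_w$ have label $w\res n$. This suffices for the trap at infinity. For the trap at $D$, require also that no letter of $w$ lie in $O^D_m$; this is possible as $D\cap Y=\emptyset$. For the trap at $z$, require also that $y\res m\neq z\res m$ for every letter $y\neq z$ of $w$.
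\end{proof}

We now assign to each generator a trap, a real $t_y$ which determines the blocks where it may be altered, and a sequence $x_y$ of guesses.

\begin{lemma}[Guessing]\label{l.guess}
There are traps $E^y$ and pairs $(t_y,x_y)\in2^\omega\times\omega^\omega$, for $y\in Y$, such that the $t_y$ are pairwise distinct and the following is forced: If $E$ is a trap, $p\in2^{<\omega}$, and $U$ is a $G_\delta$ set which is dense in $[p]\times\omega^\omega$, then $E^y=E$ and $(t_y,x_y)\in U$ for some $y\in Y$.
\end{lemma}
\begin{proof}
Let $X\subseteq2^\omega\times\omega^\omega\times[\omega]^\omega$ be everywhere non-meager of size $\kappa$. Map $Y$ onto the set of all $(E,t,x,A)$ such that $E$ is a trap and $(t,x,A)\in X$. If $y$ is sent to $(E,t,x,A)$, let $E^y=E$ and $x_y=x$, and let $t_y$ agree with $t$ outside $A$. There are $\mathfrak c$ choices for $t_y$ and $\lambda\leq\mathfrak c$, so a recursion of length $\lambda$ makes the $t_y$ distinct.

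Work in a Cohen extension, and let $E$, $p$ and $U=\bigcap_mU_m$ be given, with each $U_m$ open. Let $N$ be the open set of triples $(t,x,A)$ with $t\in[p]$ and $A\cap|p|=\emptyset$. Let $N_m$ be the set of $(t,x,A)\in N$ such that $(t',x)\in U_m$ for every $t'$ which agrees with $t$ outside $A$.

We check that $N_m$ contains a dense open subset of $N$. Consider a basic open subset of $N$, prescribing $t\res n$, $x\res n$ and $A\cap n$, where $n\geq|p|$. Treating the finitely many $s\in2^n$ with $p\subseteq s$ one after the other, we find finite sequences $u$ and $v\supseteq x\res n$ such that $[s^\frown u]\times[v]\subseteq U_m$ for all these $s$. The further requirements
\[
(t\res n)^\frown u\subseteq t,\qquad v\subseteq x,\qquad A\cap[n,n+|u|)=\emptyset
\]
then define a non-empty open subset of $N_m$.

By Fact \ref{f.nonmeager}, some $(t,x,A)\in X$ lies in every $N_m$. Any $y$ sent to $(E,t,x,A)$ is as required.
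\end{proof}

\subsection{Altering the generators}\label{ss.alter}

Fix enumerations without repetitions $\langle r_n:n\in\omega\rangle$ of $2^{<\omega}$ and $\langle(a_i,b_i):i\in\omega\rangle$ of the set of links. Let $E$ be a trap and $(t,x)\in2^\omega\times\omega^\omega$. We say that the link $(a,b)=(a_{x(m)},b_{x(m)})$ is \emph{accepted at step $m$} if
\begin{enumerate}[label=(\roman*)]
\item $(a,b)\in E_m$,
\item\label{acc.2} $r_{\ell(a)}\subseteq t$, and
\item\label{acc.3} $\ell(a)>\ell(b_{x(j)})$ for all $j<m$.
\end{enumerate}
Let $h(E,t,x)$ be the set of accepted links, and put $h_y=h(E^y,t_y,x_y)$. Then:
\begin{enumerate}[label=(H\arabic*)]
\item\label{h.1} For each block, at most one link in $h_y$ has a coordinate in that block.
\item\label{h.2} If $y\neq y'$, there are only finitely many $n$ such that both $h_y$ and $h_{y'}$ contain a link of level $n$.
\item\label{h.3} $h_y\cap e_w$ is finite for all $w\in\bF(Y)$.
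\end{enumerate}
Indeed, \ref{h.1} follows from \ref{acc.3}, \ref{h.2} from \ref{acc.2} and $t_y\neq t_{y'}$, and \ref{h.3} from Lemma \ref{l.avoid}.

By \ref{h.1}, there is a permutation $\tau_y$ of $\Omega$ which exchanges $e_y(a)$ with $b$ for each $(a,b)\in h_y$ and fixes all other points. Let $g_y=\tau_y\circ e_y$. Thus for $(a,b)\in h_y$,
\begin{equation}\label{e.surgery}
g_y(a)=b\quad\text{and}\quad g_y(e_y^{-1}(b))=e_y(a),
\end{equation}
and elsewhere $g_y$ agrees with $e_y$. Let $w\mapsto g_w$ be the induced homomorphism on $\bF(Y)$, and let $\mathcal G$ be its image.

\begin{lemma}\label{l.cofinitary}
For every non-empty $w\in\bF(Y)$, the permutation $g_w$ has finitely many fixed points. Hence $\mathcal G$ is a free cofinitary group of size $\lambda$.
\end{lemma}
\begin{proof}
After conjugating, we may assume that $w$ is cyclically reduced. Let $k=|w|$ and let $F$ be the set of letters of $w$. Consider the graph on $\Omega$ which has an edge marked $y$ from $a$ to $g_y(a)$, for all $a\in\Omega$ and $y\in F$. Call this edge \emph{old} if $g_y(a)=e_y(a)$, and \emph{new} otherwise. Old edges stay within a block.

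A fixed point of $g_w$ determines a closed walk of length $k$, in which edges may be traversed in either direction. We view the walk cyclically. As $w$ is cyclically reduced, the walk never backtracks, that is, no step is followed by its reverse.

By \ref{h.1}--\ref{h.3}, there is $n_0$ such that for all $n\geq n_0$:
\begin{enumerate}[label=(\arabic*)]
\item\label{cof.1} If $v\in\bF(F)$ and $0<|v|\leq k$, then $e_v$ fixes no point of $\Gamma_n$.
\item\label{cof.2} There is at most one triple $(y,a,b)$ such that $y\in F$ and $(a,b)\in h_y$ has level $n$.
\item\label{cof.3} For such a triple, $b\neq e_v(a)$ for all $v\in\bF(F)$ with $|v|\leq k+2$.
\end{enumerate}
For each $i<k$, the $i$-th vertex of one of our walks determines its starting point. So only finitely many of the walks meet $\bigcup_{n<n_0}\Gamma_n$. It therefore suffices to derive a contradiction from a walk whose lowest block is $\Gamma_n$ with $n\geq n_0$.

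By \ref{cof.1}, this walk uses a new edge with an endpoint in $\Gamma_n$. By \eqref{e.surgery}, every new edge arises from a link $(a,b)$ and joins the block of $a$ to the block of $b$. Since $\ell(a)\leq\ell(b)$ and $n$ is least, each new edge of the walk which meets $\Gamma_n$ arises from a link of level $n$. So let $(y,a,b)$ be the triple from \ref{cof.2}, and put $a'=e_y(a)$ and $b'=e_y^{-1}(b)$. The only new edges meeting $\Gamma_n$ that the walk can use are
\[
a\longrightarrow b\qquad\text{and}\qquad b'\longrightarrow a'.
\]
Note that $a\neq a'$ by \ref{cof.1}, and $\{a,a'\}\cap\{b,b'\}=\emptyset$ by \ref{cof.3}.

Reversing the walk if necessary, we may assume that it arrives at some $d\in\{a,a'\}$ along one of these two edges. Let $\pi$ be the part of the walk from this moment until it next takes a new edge. Then $\pi$ consists of fewer than $k$ old edges and ends at some $d'\in\{a,a',b,b'\}$. By \ref{cof.3} we have $d'\in\{a,a'\}$.

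Now $\pi$ is also a walk without backtracking in the graph of the unaltered permutations. It does not use the edge marked $y$ from $a$ to $a'$, because $g_y(a)\neq a'$. If $d'\neq d$, appending this edge gives a walk from $d$ to $d$ which spells a non-empty reduced word of length at most $k$, contrary to \ref{cof.1}. Hence $d'=d$, and by \ref{cof.1} again, $\pi$ is empty. But only one of the two new edges meets $d$, and it is not a loop. So the walk backtracks at $d$, a contradiction.
\end{proof}

\subsection{Maximality in the Cohen extension}\label{ss.max}

\begin{lemma}\label{l.maximal}
Let $c$ be Cohen over $\Vee$ and let $f\in\Vee[c]$ be a permutation of $\Omega$. Then $f=^\infty g$ for some $g\in\mathcal G$.
\end{lemma}
\begin{proof}
Work in $\Vee[c]$ and suppose otherwise. By \eqref{e.size}, $f$ contains more than $nK_n$ links of level $n$. So we can choose a link $k_n\in f$ of level $n$ which either has no label, or has a label $u_n$ such that
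\begin{equation}\label{e.popular}
f(a)=u_n\cdot a\quad\text{for more than $n$ points }a\in\Gamma_n.
\end{equation}

\begin{claim}\label{c.trap}
Let $c'$ be Cohen over $\Vee[c]$. There is a trap $E$ such that for each $m$, there is $n$ with $r_n\subseteq c'$ and $k_n\in E_m$.
\end{claim}
\noindent\emph{Proof of Claim.}
Work in $\Vee[c][c']$, and suppose that the trap at infinity is not as required. Then for all but finitely many $n$ with $r_n\subseteq c'$, the label $u_n$ exists, and these labels have bounded length. By compactness, there is an infinite set $S\subseteq\{n:r_n\subseteq c'\}$ such that for $n\in S$,
\[
u_n=s_{n,1}^{\varepsilon_1}\cdots s_{n,j}^{\varepsilon_j},
\]
where $j\geq0$ and the signs $\varepsilon_i$ do not depend on $n$, and $s_{n,i}$ converges along $S$ to some $z_i\in2^\omega$. We may also assume, for each $i$, that $s_{n,i}\subseteq z_i$ holds either for all $n\in S$ or for none.

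Suppose that some $z_i$ is not in $Y$. Since $\Vee[c][c']$ is a Cohen extension of $\Vee$, we have $z_i\in D$ for some $D\in\mathcal D$, and the trap at $D$ is as required. If $z_i\in Y$ and $s_{n,i}\not\subseteq z_i$ for $n\in S$, the trap at $z_i$ is as required.

In the remaining case there is $w\in\bF(Y)$ with $u_n=w\res n$ for all $n\in S$. By \ref{h.1} and \eqref{e.surgery}, $g_y^{\pm1}$ differs from $e_y^{\pm1}$ at no more than two points of each block. As the $e_y$ permute each block, $g_w$ differs from $e_w$ at no more than $2j$ points of each block. By \eqref{e.popular} it follows that $f=^\infty g_w$, contrary to our assumption.
\hfill$\dashv$

\medskip

Back in $\Vee[c]$, fix a trap $E$ and a condition $p$ forcing that $E$ is as in the claim. Then
\begin{equation}\label{e.dense}
\text{for all $q\supseteq p$ and all $m$, there is $n$ with $q\subseteq r_n$ and $k_n\in E_m$.}
\end{equation}
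To see this, increase $m$ so that $|r_n|\geq|q|$ for all $n\geq m$, and apply the claim below $q$, recalling that $k_n\in E_m$ implies $n\geq m$.

Let $U_i$ be the open set of pairs $(t,x)$ such that in the definition of $h(E,t,x)$, a link belonging to $f$ is accepted at some step $m\geq i$. We show that $U_i$ is dense in $[p]\times\omega^\omega$. Let $q\supseteq p$ and $v\in\omega^m$ be given, with $m\geq i$. Take $m'\geq m$ greater than $\ell(b_{v(j)})$ for all $j<m$, and use \eqref{e.dense} to find $n$ with $q\subseteq r_n$ and $k_n\in E_{m'}$. If $t$ extends $r_n$, $x$ extends $v$, and $x(m)$ is the index of the link $k_n$, then $k_n$ is accepted at step $m$.

By Lemma \ref{l.guess} there is $y\in Y$ with $E^y=E$ and $(t_y,x_y)\in\bigcap_iU_i$. Links accepted at different steps are distinct, so $h_y\cap f$ is infinite. But $h_y\subseteq g_y$, a contradiction.
\end{proof}

\subsection{The characterization}

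\begin{proof}[Proof of Theorem \ref{t.char}]
\ref{char.3}$\Rightarrow$\ref{char.1}. Take the group $\mathcal G$ constructed above. If $f\notin\mathcal G$ is a permutation in a Cohen extension, Lemma \ref{l.maximal} gives $g\in\mathcal G$ such that $g^{-1}f$ has infinitely many fixed points, though it is not the identity. Together with Lemma \ref{l.cofinitary}, this proves \ref{char.1} and the last assertion of the theorem.

\ref{char.3}$\Rightarrow$\ref{char.2}. We use a simpler version of the same construction, for functions from $\omega$ to the countable set $2^{<\omega}$. Let $e_y(n)=y\res n$. A link of level $n$ is now any pair $(n,s)$ with $s\in2^{<\omega}$. It has the one-letter label $s$ if $|s|=n$, and no label otherwise. Define the traps and the sets $h_y$ as before, with \ref{acc.3} now requiring the level of the link proposed at step $m$ to exceed the levels of those proposed earlier. Each $h_y$ is a partial function, \ref{h.2} holds, and $h_y\cap e_z$ is finite for all $z\in Y$ by the proof of Lemma \ref{l.avoid}. Let $g_y$ agree with $h_y$ on its domain and with $e_y$ elsewhere. Then the $g_y$ are pairwise eventually different.

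Suppose that $f\in\Vee[c]$ is eventually different from all $g_y$, and put $k_n=(n,f(n))$. In the proof of Claim \ref{c.trap}, only the last case changes. There, $f$ agrees on $S$ with $e_z$ for some $z\in Y$. Since $c'\neq t_z$, only finitely many elements of $S$ are in the domain of $h_z$, so $f=^\infty g_z$, which is impossible. The rest of the proof of Lemma \ref{l.maximal} now gives a contradiction as before.

\ref{char.1}$\Rightarrow$\ref{char.3}. Let $\mathcal G$ be a Cohen-indestructible mcg of size $\lambda$. By Fact \ref{f.bsz}, $\lambda\geq\kappa$. For each word $w$ in one variable with coefficients from $\mathcal G$, the set
\[
\{f\in S_\infty: w(f)\text{ is not the identity and has infinitely many fixed points}\}
\]
is $G_\delta$ and disjoint from $\mathcal G$. It is forced that these $\lambda$ sets cover $S_\infty\setminus\mathcal G$. Adding countably many closed sets with union $2^\omega\setminus S_\infty$, we obtain a fence. So $\mathcal G$ itself is rigid.

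\ref{char.2}$\Rightarrow$\ref{char.3}. Argue in the same way, using Fact \ref{f.ed} and the sets $\{f\in\omega^\omega:f\neq g\text{ and }f=^\infty g\}$, for $g$ in the family.
\end{proof}

\section{Existence of a Cohen-indestructible mcg}\label{s.main}

It remains to find a rigid set of size at least $\kappa$. Neither of our two constructions prescribes the size of this set in advance.

\subsection{Rigid sets from chains}\label{ss.chains}

Let $\fen(Y)$ be the least infinite cardinal $\lambda$ such that $Y$ has a fence of size at most $\lambda$, and let $\fen(Y)=\infty$ if $Y$ has no fence.

\begin{lemma}\label{l.sum}
Let $A\subseteq2^\omega$, and let $Y_a\subseteq2^\omega$ for $a\in A$. If $|A|$, $\fen(A)$ and all $\fen(Y_a)$ are at most $\lambda$, then $\fen\bigl(\bigcup_{a\in A}\{a\}\times Y_a\bigr)\leq\lambda$.
\end{lemma}
\begin{proof}
Take the sets $D\times2^\omega$, for $D$ in a fence for $A$, and the sets $\{a\}\times D$, for $a\in A$ and $D$ in a fence for $Y_a$.
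\end{proof}

\begin{definition}
A \emph{chain of length $\delta$} is a sequence $\langle y_\alpha:\alpha<\delta\rangle$ in $2^\omega$ for which there is an $F_\sigma$ relation $R$ such that for all $\alpha,\beta<\delta$,
\[
y_\alpha\mathrel Ry_\beta\iff\alpha<\beta.
\]
\end{definition}

It suffices to verify the equivalence for $\alpha\neq\beta$: the $y_\alpha$ are then distinct, and we can remove the diagonal from $R$. We identify a chain with its range when convenient.

\begin{lemma}\label{l.chains.exist}
There are chains of length $\mathfrak b$ and of length $\min\{\kappa,\cov(\M)\}$.
\end{lemma}
\begin{proof}
For the first, take a sequence in $\omega^\omega$ which increases under strict eventual domination. For the second, recursively choose $(c_\alpha,d_\alpha)\in\omega^\omega\times\omega^\omega$ so that for all $\beta<\alpha$, we have $c_\alpha=^\infty d_\beta$ and $d_\alpha$ is eventually different from $c_\beta$. Here $c_\alpha$ exists because $\alpha<\cov(\M)$, and $d_\alpha$ exists by Fact \ref{f.ed}. Let $(c,d)\mathrel R(c',d')$ mean that $c$ and $d'$ are eventually different.
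\end{proof}

The next lemma says that if many $G_\delta$ sets are needed to cut off the end of a chain, then there is a long chain. The new chain consists of Cohen names.

\begin{lemma}\label{l.end}
Let $\theta$ be an uncountable cardinal such that there is no chain of length $\theta$, and let $\langle y_\alpha:\alpha<\delta\rangle$ be a chain of limit length $\delta<\theta$. Call a set $B$ \emph{short} if $\{\alpha<\delta:y_\alpha\in B\}$ is bounded in $\delta$. Then some family of fewer than $\theta$ short $G_\delta$ sets is forced to cover $2^\omega$.
\end{lemma}
\begin{proof}
Let $R=\bigcup_mR_m$ be the relation of the chain, with each $R_m$ closed. For a name $\dot z$, a condition $q$ and $m\in\omega$, define closed sets
\begin{align*}
L_{q,m}(\dot z)&=\{x:\{x\}\times P_q(\dot z)\subseteq R_m\},\\
U_{q,m}(\dot z)&=\{x:P_q(\dot z)\times\{x\}\subseteq R_m\}.
\end{align*}
Let $L(\dot z)$ and $U(\dot z)$ be their respective unions over $q$ and $m$. By Lemma \ref{l.names}, a real $x\in\Vee$ belongs to $L(\dot z)$ if and only if some condition forces $x\mathrel R\dot z$, and to $U(\dot z)$ if and only if some condition forces $\dot z\mathrel Rx$.

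Suppose the lemma fails. By homogeneity, for every family of fewer than $\theta$ short $G_\delta$ sets there is a name which is forced to avoid all of them. Recursively choose names $\dot z_\xi$, for $\xi<\theta$, such that $\dot z_\xi$ is forced to avoid the following $G_\delta$ sets:
\begin{enumerate}[label=(\alph*)]
\item\label{end.a} $\{x:\neg(y_\alpha\mathrel Rx)\}$ and $\{x:(x,y_\alpha)\in R_m\}$, for $\alpha<\delta$ and $m\in\omega$;
\item\label{end.b} $2^\omega\setminus L(\dot z_\eta)$ and $U_{q,m}(\dot z_\eta)$, for $\eta<\xi$, $q\in\C$ and $m\in\omega$.
\end{enumerate}
There are fewer than $\theta$ sets in this list. Those in \ref{end.a} are short by the definition of a chain. Since each earlier $\dot z_\eta$ is forced to avoid the sets in \ref{end.a}, every $y_\alpha$ lies in $L(\dot z_\eta)\setminus U(\dot z_\eta)$. So the sets in \ref{end.b} are short too, and the recursion can continue.

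Write $\dot z\prec\dot z'$ if $P_p(\dot z)\times P_q(\dot z')\subseteq R_m$ for some $p$, $q$ and $m$. Let $\eta<\xi$. By \ref{end.b} and Lemma \ref{l.names}, some $P_p(\dot z_\xi)$ is contained in some $L_{q,m}(\dot z_\eta)$, and no $P_p(\dot z_\xi)$ is contained in any $U_{q,m}(\dot z_\eta)$. That is,
\[
\dot z_\xi\prec\dot z_\eta\quad\text{and}\quad\dot z_\eta\not\prec\dot z_\xi.
\]
Code a name $\dot z$ by the set $\{(p,s):[s]\cap P_p(\dot z)\neq\emptyset\}$, viewed as an element of $2^\omega$. The inclusion $P_p(\dot z)\times P_q(\dot z')\subseteq R_m$ says that $[s]\times[s']$ meets $R_m$ whenever $(p,s)$ is in the first code and $(q,s')$ is in the second. This is a closed condition on the pair of codes. Hence the converse of $\prec$ is given by an $F_\sigma$ relation, and the codes of the $\dot z_\xi$ form a chain of length $\theta$. This is a contradiction.
\end{proof}

\begin{theorem}\label{t.chain}
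If $\mu$ is an infinite cardinal and there is a chain of length $\mu$, then there is a rigid set of size at least $\mu$.
\end{theorem}
\begin{proof}
Let $\theta$ be the least cardinal such that there is no chain of length $\theta$; thus $\mu<\theta\leq\mathfrak c^+$. We first show that every chain $Y=\{y_\alpha:\alpha<\chi\}$ satisfies
\begin{equation}\label{e.fence}
\fen(Y)\leq\theta,\quad\text{and}\quad\fen(Y)<\theta\text{ if $\theta$ is regular.}
\end{equation}
Note that $\chi<\theta$. For each limit $\delta\leq\chi$, let $\mathcal B_\delta$ be a family given by Lemma \ref{l.end} for $\langle y_\alpha:\alpha<\delta\rangle$. Let $\mathcal A$ consist of $2^\omega$ and all finite intersections of members of $\bigcup_\delta\mathcal B_\delta$ and of sets $2^\omega\setminus\{y_\alpha\}$. Then $|\mathcal A|\leq\theta$, and $|\mathcal A|<\theta$ if $\theta$ is regular.

Let $x\notin Y$ be a real in a Cohen extension. Take the least $\delta\leq\chi$ for which there is $D\in\mathcal A$ with $x\in D$ and $D\cap Y\subseteq\{y_\alpha:\alpha<\delta\}$. If $\delta=\alpha+1$, we could lower $\delta$ by removing $y_\alpha$ from $D$. If $\delta$ is a limit, we could lower it by intersecting $D$ with a member of $\mathcal B_\delta$ containing $x$. So $\delta=0$. Thus the members of $\mathcal A$ disjoint from $Y$ form a fence, proving \eqref{e.fence}.

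Suppose that $\theta$ is regular. By \eqref{e.fence} we can choose chains $Y_n$ with $|Y_0|=\mu$ and $|Y_{n+1}|=|Y_n|+\fen(Y_n)$. Index them by the points of a countably infinite closed set $A$. Such a set acquires no new points in the extension, so $\fen(A)=\aleph_0$. Lemma \ref{l.sum} gives a rigid set of size $\sup_n|Y_n|$.

Suppose that $\theta$ is singular. Let $A$ be a chain of length $\operatorname{cf}(\theta)$, and for $a\in A$ choose chains $Y_a$ whose sizes are cofinal in $\theta$. By \eqref{e.fence} and Lemma \ref{l.sum}, we obtain a rigid set of size $\theta$.
\end{proof}

\subsection{Rigid sets from eventually different reals}\label{ss.small}

A \emph{weak fence} for $Z\subseteq2^\omega$ is a family of $G_\delta$ sets, each disjoint from $Z$, which is forced to cover $2^\omega\setminus\Vee$. Thus it need only cover the new reals.

\begin{lemma}\label{l.tower}
Suppose that every subset of $2^\omega$ of size less than $\kappa$ has a weak fence of size at most $\kappa$. Then there is a rigid set of size at least $\kappa$.
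\end{lemma}
\begin{proof}
Let $\{x_\beta:\beta<\kappa\}\subseteq\omega^\omega$ be non-meager. By Fact \ref{f.ed}, we can choose $y_\alpha\in\omega^\omega$, for $\alpha<\kappa$, eventually different from $x_\beta$ and $y_\beta$ for all $\beta<\alpha$. The $G_\delta$ set
\[
B_\beta=\{y\in\omega^\omega:y=^\infty x_\beta\}
\]
contains no $y_\alpha$ with $\alpha>\beta$. The functions eventually different from a given one form a meager set. So by Fact \ref{f.nonmeager}, the sets $B_\beta$ are forced to cover $\omega^\omega$, and hence $2^\omega\setminus\Vee$.

Let $\mathcal D_\beta$ be a weak fence of size at most $\kappa$ for $\{y_\alpha:\alpha\leq\beta\}$. Then
\[
\mathcal D=\{B_\beta\cap D:\beta<\kappa,\ D\in\mathcal D_\beta\}
\]
is a weak fence of size at most $\kappa$ for $\{y_\alpha:\alpha<\kappa\}$. Let $Y=2^\omega\setminus\bigcup\mathcal D$, computed in $\Vee$. Then $\mathcal D$ is a fence for $Y$, and $|Y|\geq\kappa$ because $Y$ contains all the $y_\alpha$.
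\end{proof}

To verify the hypothesis of this lemma, we find $G_\delta$ sets which avoid a small set and meet countably many perfect sets at once. Sets which can be avoided in this way are studied by Pol and Zakrzewski \cite{pz}. We need $\kappa$ many $G_\delta$ sets to serve for all choices of the perfect sets.

\begin{lemma}\label{l.small}
Suppose that $\kappa\leq\cov(\Nul)$, or $\mathfrak d<\kappa$, or $\non(\Nul)\leq\kappa$. Then every $Z\subseteq2^\omega$ with $|Z|<\kappa$ has a weak fence of size at most $\kappa$.
\end{lemma}
\begin{proof}
We shall find at most $\kappa$ sequences $\langle O_n:n\in\omega\rangle$ of open sets with the following properties:
\begin{enumerate}[label=(\Roman*)]
\item\label{small.1} For each of the sequences, each $z\in Z$ lies in only finitely many $O_n$.
\item\label{small.2} For every countable family $\mathcal P$ of perfect sets, there is one of the sequences such that each $P\in\mathcal P$ meets infinitely many $O_n$.
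\end{enumerate}
This suffices. By \ref{small.1}, the sets $\bigcap_m\bigcup_{n\geq m}O_n$ are disjoint from $Z$. Every new real has a name $\dot z$ for which $\dot z\notin\Vee$ is forced. Applying \ref{small.2} to $\{P_p(\dot z):p\in\C\}$, we see from Lemma \ref{l.names} that $\dot z$ is forced to lie in one of these sets.

In \ref{small.2} we may assume that $\mathcal P$ is closed under taking non-empty intersections with clopen sets. For $b\in\omega^\omega$ with all values at least $2$, let $T_b$ be the space of sequences $\Phi=\langle\Phi_n:n\in\omega\rangle$ of continuous maps $\Phi_n\colon2^\omega\to b(n)$. We regard $T_b$ as a product of countably infinite discrete spaces, and fix a non-meager set $X_b\subseteq T_b$ of size $\kappa$. Write $\Phi(x)$ for $\langle\Phi_n(x):n\in\omega\rangle$. Say that $\Phi$ is \emph{good for $\mathcal P$} if for each $P\in\mathcal P$,
\[
\Phi_n[P]=b(n)\quad\text{for infinitely many }n.
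\]
The set of such $\Phi$ is comeager, so it meets $X_b$.

\medskip

\emph{Case 1: $\kappa\leq\cov(\Nul)$ or $\mathfrak d<\kappa$.}
We first find $b$ such that for every $H\subseteq\prod_nb(n)$ with $|H|\leq|Z|$, some element of $\prod_nb(n)$ is eventually different from all members of $H$. If $\kappa\leq\cov(\Nul)$, then $b(n)=2^{n+1}$ works, by the Borel--Cantelli lemma. Suppose that $\mathfrak d<\kappa$ and no $b$ works. Choose a counterexample $H_b$ for each $b$ in a dominating family of size $\mathfrak d$. Every $g\in\omega^\omega$ lies, up to finitely many changes, in one of the corresponding products, and so agrees infinitely often with a member of $\bigcup_bH_b$. This union has size less than $\kappa$, contradicting Fact \ref{f.ed}.

Fix such a $b$. For each $\Phi\in X_b$ choose $g\in\prod_nb(n)$ eventually different from $\Phi(z)$ for all $z\in Z$, and let $O_n=\{x:\Phi_n(x)=g(n)\}$. These sequences satisfy \ref{small.1}, and any $\Phi$ which is good for $\mathcal P$ witnesses \ref{small.2}.

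\medskip

\emph{Case 2: $\non(\Nul)\leq\kappa$.}
Now we may not have bounded eventually different functions, so we need maps which take \emph{all} values in $\omega$ on a perfect set. Let $b(n)=2^{n+1}$. Fix a non-null set $H\subseteq\prod_nb(n)$ and a non-meager set $X\subseteq\omega^\omega$, both of size at most $\kappa$.

Let $(\Phi,h,\pi)\in X_b\times H\times X$. Define partial functions $j_n$ on $2^\omega$ by
\[
j_n(x)=\text{the least $k\geq n$ such that }\Phi_k(x)=h(k).
\]
Their fibers are clopen. By Fact \ref{f.ed}, choose $g\in\omega^\omega$ which agrees only finitely often with the partial function $n\mapsto\pi(j_n(z))$, for each $z\in Z$. Let
\[
O_n=\{x:j_n(x)\text{ is defined and }\pi(j_n(x))=g(n)\}.
\]
This gives at most $\kappa$ sequences of open sets, and they satisfy \ref{small.1}.

To verify \ref{small.2}, let $\mathcal P$ be given. Choose $\Phi\in X_b$ which is good for $\mathcal P$, and a point $x_P\in P$ for each $P\in\mathcal P$. Almost every element of $\prod_nb(n)$ is eventually different from all $\Phi(x_P)$, so some $h\in H$ is. Then for each $P$, the value $j_n(x_P)$ is undefined for all large $n$.

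For such $P$ and $n$, the set $j_n[P]$ is infinite. Indeed, let $N>n$. There is a clopen neighborhood of $x_P$ on which $\Phi_k$ omits the value $h(k)$ whenever $n\leq k<N$. Its intersection $P'$ with $P$ belongs to $\mathcal P$, so $\Phi_k[P']=b(k)$ for some $k\geq N$. Hence $j_n$ is defined at some point of $P'$, and its value there is at least $N$.

Comeager many $\pi\in\omega^\omega$ map each of these countably many infinite sets $j_n[P]$ onto $\omega$. Choose such a $\pi$ in $X$. For the sequence associated with $(\Phi,h,\pi)$, each $P\in\mathcal P$ meets $O_n$ for all large $n$, whichever $g$ was chosen.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{t.general}
Suppose that there is no Cohen-indestructible mcg, or equivalently, no Cohen-indestructible med family. Then there is no chain of length $\non(\M)$, and
\begin{equation}\label{e.residual}
\begin{gathered}
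\max\{\mathfrak b,\cov(\Nul),\cov(\M)\}<\non(\M)\leq\mathfrak d,\\
\non(\M)<\non(\Nul).
\end{gathered}
\end{equation}
\end{theorem}
\begin{proof}
By Theorem \ref{t.char}, either hypothesis says that there is no rigid set of size at least $\kappa$. By Theorem \ref{t.chain}, there is then no chain of length $\kappa$. So $\mathfrak b<\kappa$ and $\cov(\M)<\kappa$, by Lemma \ref{l.chains.exist}. Lemmas \ref{l.tower} and \ref{l.small} give $\cov(\Nul)<\kappa\leq\mathfrak d$ and $\kappa<\non(\Nul)$.
\end{proof}

Since \eqref{e.residual} says exactly that \ref{main.a}, \ref{main.b} and \ref{main.c} all fail, Theorem \ref{t.main} follows.

\begin{proof}[Proof of Corollary \ref{c.main}]
The inequalities \eqref{e.residual} imply that $\cov(\M)<\non(\M)$, $\mathfrak d\geq\aleph_2$ and $\mathfrak c\geq\non(\Nul)\geq\aleph_3$. So they fail if $\mathfrak c\leq\aleph_2$ or $\mathfrak d=\aleph_1$. A finite support iteration as in the statement adds Cohen reals cofinally often, and therefore forces $\non(\M)\leq\cov(\M)$ (see e.g.\ \cite{cm}). Adding uncountably many random reals forces $\non(\Nul)=\aleph_1$ (see \cite{bj}).
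\end{proof}

\section{Questions}\label{s.questions}

By Theorem \ref{t.char}, the existence of a Cohen-indestructible mcg in ZFC is equivalent to a positive answer to the following question.

\begin{question}
Does ZFC prove that there is a rigid set of size at least $\non(\M)$?
\end{question}

A negative answer would require a model of \eqref{e.residual} which has no chain of length $\non(\M)$. In particular, it could contain no sequence of that length in $\omega^\omega$ which increases under strict eventual domination.

Our constructions give little control over the size of the group. Recall that $\mathfrak a_g$ is the least size of a mcg.

\begin{question}
If there is a Cohen-indestructible mcg, is there one of size $\mathfrak a_g$?
\end{question}

\end{document}
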